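\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the freeness criterion\\ for good Wannier bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ludewig and Thiang showed that an isolated spectral subspace, invariant under a group of polynomial growth, has a Wannier basis of Schwartz functions precisely when an associated Hilbert module is free. We give a short proof of this theorem and of its version for tight frames. The Wannier functions are defined by one explicit formula, and their decay follows by differentiating it with respect to a real parameter. The same argument covers elliptic operators of any order and yields exponential decay.
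\end{abstract}

\section{Introduction}

The electron states in an isolated group of energy bands of a crystal are often described by a \emph{Wannier basis}, an orthonormal basis made of finitely many wavefunctions and their lattice translates. Whether these wavefunctions can be well localised is a topological question. For the lattice $\ZZ^d$, it is possible exactly when the Bloch bundle is trivial, and otherwise one has to settle for a redundant tight frame \cite{Brouder,Kuchment}. Ludewig and Thiang \cite{LT} extended this dichotomy to nonabelian symmetry groups, with a module over the reduced group $C^*$-algebra $C^*_r(\Gamma)$ in the role of the Bloch bundle. The purpose of this paper is to give a direct proof of their result.

\medskip

\noindent{\bf Basic Setup.} A countable group $\Gamma$ of polynomial growth acts by isometries on a complete connected Riemannian manifold $X$. The action is effective, properly discontinuous and cocompact, and it lifts to a Hermitian vector bundle $E\to X$, preserving the fibre metric.

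\medskip

Inside $L^2(X,E)$ lie Roe's Hilbert $C^*_r(\Gamma)$-module $L^2_\Gamma(X,E)$ and the Schwartz space $\cS(X,E)$, both recalled in \S\ref{sec:module}.

\begin{theorem}\label{thm:intro}
Let $D$ be a self-adjoint, $\Gamma$-invariant elliptic differential operator of positive order on $E$. Let $S$ be a compact part of its spectrum, separated from the remainder, with spectral subspace $L^2_S(X,E)$. Then
\[
P_S:=L^2_S(X,E)\cap L^2_\Gamma(X,E)
\]
is a finitely generated projective $C^*_r(\Gamma)$-module, and the following are equivalent.
\begin{enumerate}
\item[{\normalfont(i)}] $P_S$ is free of rank $n$.
\item[{\normalfont(ii)}] For some $w_1,\dots,w_n\in\cS(X,E)$, the translates $\gamma^*w_j$, $\gamma\in\Gamma$, $1\le j\le n$, form an orthonormal basis of $L^2_S(X,E)$.
\end{enumerate}
\end{theorem}

For $D$ of first order or of Laplace type, this is Thm.~1.1 of \cite{LT}. We also prove the stronger Thm.~6.1 of \cite{LT}, which treats tight frames and general operators with admissible functional calculus; see Thm.~\ref{thm:main}.

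\medskip

The proof runs as follows. Let $p$ be the spectral projection. We approximate generators of $P_S$ by sections $v_1,\dots,v_n\in C_c^\infty(X,E)$ and orthonormalise the translates of the $pv_j$ by L\"owdin's method. This gives
\[
w_j=p\,G^{-1/2}v_j,
\]
where $G$ is the frame operator. To see that $w_j$ decays, let $\rho$ be a smoothed distance from a base point, and let a subscript $t$ denote conjugation by $e^{it\rho}$. Then
\[
e^{it\rho}w_j=p_t\,G_t^{-1/2}\,e^{it\rho}v_j .
\]
Every factor on the right is smooth in $t$, and differentiating $l$ times at $t=0$ shows that $\rho^lw_j$ is bounded. Thus $t$ does the job of the quasi-momentum in Bloch theory, although it has no relation to the group.

No smooth subalgebra of $C^*_r(\Gamma)$, and no module over one, is needed. Table~\ref{table} shows what replaces the main steps of \cite{LT}. We use none of the results of that paper. The analytic input consists of the Sobolev and Rellich theorems, interior elliptic regularity and Schur's test. The individual devices are classical, and their sources are given in \S\ref{sec:literature}.

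The proof occupies \S\S\ref{sec:module}--\ref{sec:main}. In \S\ref{sec:exp} we observe that it produces exponentially decaying Wannier functions.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{>{\raggedright\arraybackslash}m{3.3cm}||>{\raggedright\arraybackslash}m{6.6cm}|>{\raggedright\arraybackslash}m{4.2cm}}
\hline
Step & In \cite{LT} & Here\\
\hline\hline
Locality of $p$ & Wave equation and kernel estimates (\S6) & Riesz formula (Lemma~\ref{lem:spectral})\\
\hline
Finite generation & Truncation and conjugation of projections in $\mathcal K\otimes C^*_r(\Gamma)$ (\S\S4--5) & Rellich's theorem (Lemma~\ref{lem:finite})\\
\hline
Decay of generators & Spectral invariance of $H^\infty(\Gamma,\mathcal K^+)$ (\S2); comparison of modules over $H^\infty(\Gamma)$ and $C^*_r(\Gamma)$ (\S4) & Chain rule (Prop.~\ref{prop:lowdin})\\
\hline
\end{tabular}
\caption{The main steps in the two proofs.}\label{table}
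\end{center}
\end{table}

\section{The Hilbert module and its synthesis operators}\label{sec:module}

We abbreviate $\cH=L^2(X,E)$ and $A=C^*_r(\Gamma)$, and drop $(X,E)$ from the names of other spaces of sections. Inner products are linear in the second argument. Fix a point $x_0\in X$ and an invariant metric connection $\nabla$ on $E$. The Schwartz space $\cS$ consists of the smooth sections $w$ with
\[
|\nabla^mw(x)|\le C_{m,s}\bigl(1+d(x_0,x)\bigr)^{-s}\qquad\text{for all }m,s\ge0 .
\]

Put $|\gamma|=d(x_0,\gamma x_0)$. By the Milnor--\v Svarc lemma \cite{DK}, $1+|\gamma|$ is comparable to one plus the word length of $\gamma$. Polynomial growth therefore gives, for large $s$,
\begin{equation}\label{eq:growth}
\sum_{\gamma}(1+|\gamma|)^{-s}<\infty,\qquad \sup_{x}\int_X\bigl(1+d(x,y)\bigr)^{-s}\dd y<\infty .
\end{equation}
Since the action is proper and cocompact, there is a real function $\chi\in C_c^\infty(X)$ whose translates $\chi_\gamma=\gamma^*\chi$ satisfy $\sum_\gamma\chi_\gamma^2=1$. Their supports have bounded overlap, and
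\begin{equation}\label{eq:support}
\bigl|d(x_0,x)-|\gamma|\bigr|\le C\qquad\text{for }x\in\supp\chi_\gamma .
\end{equation}

The algebra $A$ acts on $\ell^2(\Gamma)$ by left multiplication, and we regard it as a subspace of $\ell^2(\Gamma)$ through $a\mapsto a\delta_e$. Roe's module $L^2_\Gamma$ \cite{Roe} is the completion of the space $L^2_c$ of compactly supported sections, with right action $w\cdot\gamma=\gamma^*w$ and
\[
(v|w)=\sum_\gamma\langle\gamma^*v,w\rangle\,\gamma,\qquad \|w\|_\Gamma=\|(w|w)\|_A^{1/2}.
\]

It is convenient to describe this module by means of the \emph{synthesis operator}
\[
T_w:\ell^2(\Gamma)\longrightarrow\cH,\qquad T_w\delta_\gamma=\gamma^*w .
\]
If $w$ is supported in a compact set $Y$, then at most $N_Y=\#\{\gamma:\gamma Y\cap Y\neq\emptyset\}$ of its translates are non-zero at any point. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:overlap}
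\|w\|\le\|T_w\|\le N_Y^{1/2}\|w\| .
\end{equation}
Evaluating on the basis $\delta_\gamma$ shows that for $v,w\in L^2_c$ and $a\in\CC[\Gamma]$,
\begin{equation}\label{eq:dictionary}
(v|w)=T_v^*T_w,\qquad T_{wa}=T_w\,a .
\end{equation}
In particular $\|w\|_\Gamma=\|T_w\|$. Hence $L^2_\Gamma$ is the set of $w\in\cH$ for which $T_w$ is a norm limit of operators $T_f$ with $f\in L^2_c$. By \eqref{eq:overlap} we may take $f\in C_c^\infty$. By continuity, \eqref{eq:dictionary} holds for all $v,w\in L^2_\Gamma$ and $a\in A$. Note also that $T_{Bw}=BT_w$ for every bounded $\Gamma$-invariant operator $B$ on $\cH$.

For a tuple $w=(w_1,\dots,w_n)$ we write $T_w:\ell^2(\Gamma)^n\to\cH$ for the row $(T_{w_1},\dots,T_{w_n})$. If the $w_j$ lie in $L^2_\Gamma$, then by \eqref{eq:dictionary}, $T_w$ and $T_w^*$ restrict to the module maps
\begin{equation}\label{eq:maps}
A^n\ni a\longmapsto\sum_jw_ja_j\in L^2_\Gamma,\qquad L^2_\Gamma\ni u\longmapsto\bigl((w_j|u)\bigr)_j\in A^n .
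\end{equation}

Let $p$ be an invariant orthogonal projection on $\cH$. The translates of $w_1,\dots,w_n\in p\cH$ form a \emph{tight frame} of $p\cH$ if $\sum_{j,\gamma}|\langle\gamma^*w_j,u\rangle|^2=\|u\|^2$ for all $u\in p\cH$. This says exactly that $T_w$ is bounded and
\[
T_wT_w^*=p .
\]
Such a frame is an orthonormal basis if and only if the partial isometry $T_w$ is injective.

\begin{lemma}\label{lem:schwartz}
We have $\cS\subset L^2_\Gamma$.
\end{lemma}

\begin{proof}
Write $w\in\cS$ as $\sum_\gamma\chi_\gamma^2w$. The constant in \eqref{eq:overlap} is the same for all translates of $\supp\chi$. So by \eqref{eq:support}, we have $\|\chi_\gamma^2w\|_\Gamma\le C_s(1+|\gamma|)^{-s}$ for every $s$. By \eqref{eq:growth}, the series converges absolutely in $L^2_\Gamma$.
\end{proof}

\section{Rapidly decaying functions and tame operators}\label{sec:tame}

Let $H^k$ be the space of sections with $\nabla^ju\in L^2$ for $j\le k$, and let $C^m_b$ be the space of $C^m$ sections with $\nabla^ju$ bounded for $j\le m$. We use three standard facts \cite{Shubin}. Each follows from its local version by translating a compact set over $X$.
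\begin{itemize}
\item $C_c^\infty$ is dense in $H^k$.
\item $H^k$ embeds continuously in $C^m_b$ for $k>m+\frac12\dim X$.
\item If $D$ is an invariant elliptic differential operator of order $r$, and $u\in\cH$ satisfies $Du\in H^k$ as a distribution, then $u\in H^{k+r}$.
\end{itemize}

Define the smoothed distance function
\[
\rho=1+\sum_\gamma|\gamma|\,\chi_\gamma^2\;\ge1 .
\]
By \eqref{eq:support}, the difference $\rho-d(x_0,\cdot)$ is bounded. So is $\nabla^m\rho$ for every $m\ge1$, because $\sum_\gamma\nabla^m(\chi_\gamma^2)=0$ gives
\[
\nabla^m\rho(x)=\sum_\gamma\bigl(|\gamma|-d(x_0,x)\bigr)\nabla^m(\chi_\gamma^2)(x).
\]
For real $t$, multiplication by $e^{it\rho}$ is therefore unitary on $\cH$ and an automorphism of each $H^k$. For an operator $B$, we write
\[
B_t=e^{it\rho}Be^{-it\rho}.
\]

\begin{lemma}\label{lem:decay}
If $t\mapsto e^{it\rho}w$ is a smooth curve in $H^k$ for every $k$, then $w\in\cS$.
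\end{lemma}

\begin{proof}
The curve is smooth in every $C^m_b$. Evaluating at points of $X$ shows that its $l$-th derivative at $t=0$ is $(i\rho)^lw$. Thus $\rho^lw\in C^m_b$ for all $l$ and $m$. All derivatives of $\rho^{-l}$ are $O(\rho^{-l})$, so the Leibniz rule gives $\nabla^mw=O(\rho^{-l})$.
\end{proof}

\begin{definition}
An operator $B\in\cL(\cH)$ is \emph{tame} if, for every $k\ge0$, the map $t\mapsto B_t$ is a norm-smooth curve in $\cL(\cH,H^k)$. As in \cite{LT}, we call $B$ \emph{admissible} if it has a smooth kernel $b(x,y)$ such that $b$ and all its covariant derivatives are $O\bigl((1+d(x,y))^{-s}\bigr)$ for every $s$.
\end{definition}

\begin{lemma}\label{lem:admissible}
Admissible operators are tame.
\end{lemma}

\begin{proof}
The kernel of $B_t$ is $b_t(x,y)=e^{it(\rho(x)-\rho(y))}b(x,y)$. Since $|\rho(x)-\rho(y)|\le Cd(x,y)$ and the derivatives of $\rho$ are bounded, each $\nabla_x^m\partial_t^lb_t$ is $O\bigl((1+d(x,y))^{-s}\bigr)$ for every $s$, locally uniformly in $t$. By \eqref{eq:growth} and Schur's test, the kernels $\partial_t^lb_t$ define operators $\cH\to H^k$ whose norms are locally bounded in $t$. By Taylor's formula, each of these operators is the norm derivative of the preceding one.
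\end{proof}

\begin{lemma}\label{lem:spectral}
For $D$ and $S$ as in Thm.~\ref{thm:intro}, the orthogonal projection $p$ onto $L^2_S$ is tame.
\end{lemma}

\begin{proof}
Let $r$ be the order of $D$. By the facts above, $D$ has domain $H^r$, and $z-D:H^{k+r}\to H^k$ is an isomorphism for each $k\ge0$ and each $z$ in the resolvent set. The same then holds for $z-D_t$. The operator $D_t$ arises from $D$ on replacing $\nabla$ by $\nabla-it\,\dd\rho$, so it is a polynomial in $t$ with coefficients in $\cL(H^{k+r},H^k)$. For a contour in the resolvent set which encloses $S$ and no other spectrum,
\begin{equation}\label{eq:riesz}
p_t=\frac1{2\pi i}\oint(z-D_t)^{-1}\,\dd z .
\end{equation}
As inversion is smooth, $p_t$ is a smooth curve in $\cL(H^k,H^{k+r})$ for every $k$. Hence $p_t=(p_t)^l$ is a smooth curve in $\cL(\cH,H^{lr})$ for every $l\ge1$.
\end{proof}

\section{The main theorem}\label{sec:main}

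Throughout this section, $p$ is a tame, $\Gamma$-invariant orthogonal projection on $\cH$. We first show how to turn a finite family whose projected translates cover $p\cH$ into a good one, and then that such a family exists.

\begin{proposition}\label{prop:lowdin}
Let $v_1,\dots,v_n\in L^2_\Gamma$ be such that $pT_v:\ell^2(\Gamma)^n\to p\cH$ is surjective. Then there are $w_1,\dots,w_n\in\cS\cap p\cH$ whose translates form a tight frame of $p\cH$. If $pT_v$ is bijective, the frame can be chosen to be an orthonormal basis.
\end{proposition}

\begin{proof}
Surjectivity and bijectivity are open conditions in the operator norm, so we may assume that $v_j\in C_c^\infty$. Then $K=T_vT_v^*$ has the kernel
\[
\sum_{j,\gamma}(\gamma^*v_j)(x)\otimes(\gamma^*v_j)(y)^*,
\]
which is smooth, invariant, and zero for large $d(x,y)$. Thus $K$ is admissible, and hence tame. Put
\[
G=pKp+(1-p),\qquad w_j=p\,G^{-1/2}v_j .
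\]
Here $G$ is positive, and it is invertible because $pT_v$ is surjective. It commutes with $p$ and with $\Gamma$. Therefore $T_w=G^{-1/2}pT_v$, and
\[
T_wT_w^*=G^{-1/2}\,pKp\,G^{-1/2}=p .
\]
Moreover, $T_w$ is injective if $pT_v$ is.

It remains to prove that $w_j\in\cS$. We have
\begin{equation}\label{eq:key}
e^{it\rho}w_j=p_t\,G_t^{-1/2}\,e^{it\rho}v_j .
\end{equation}
The curve $e^{it\rho}v_j$ is smooth in $\cH$, since $v_j$ has compact support. The curve $G_t=p_tK_tp_t+1-p_t$ is smooth in $\cL(\cH)$. So is
\[
G_t^{-1/2}=\frac1{2\pi i}\oint z^{-1/2}(z-G_t)^{-1}\,\dd z ,
\]
where the contour surrounds the spectrum of $G$ in the right half-plane. Finally, $p_t$ is smooth in every $\cL(\cH,H^k)$. Thus \eqref{eq:key} is a smooth curve in every $H^k$, and Lemma~\ref{lem:decay} applies.
\end{proof}

\begin{lemma}\label{lem:finite}
For some $N$, there are $v_1,\dots,v_N\in L^2_c$ such that $pT_v$ maps onto $p\cH$.
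\end{lemma}

\begin{proof}
For $u\in p\cH$, put $u_\gamma=\chi\,\gamma^*u$. The supports of the $\chi_\gamma$ have bounded overlap and $p:\cH\to H^1$ is bounded. So there is $M>0$, independent of $u$, with
\[
\sum_\gamma\|u_\gamma\|^2=\|u\|^2,\qquad\sum_\gamma\|u_\gamma\|_{H^1}^2\le C\|u\|_{H^1}^2\le M\|u\|^2 .
\]
Let $e_1,e_2,\dots$ be an orthonormal basis of $\cH$. By Rellich's theorem, the sections supported in $\supp\chi$ with $H^1$-norm at most one form a precompact subset of $\cH$. Their expansions in this basis therefore converge uniformly. Hence there is $N$ such that
\[
\|g\|^2\le\sum_{j=1}^N|\langle e_j,g\rangle|^2+\frac1{2M}\|g\|_{H^1}^2
\]
for all $g\in H^1$ supported in $\supp\chi$. Put $v_j=\chi e_j$, take $g=u_\gamma$ and sum over $\gamma$. This gives $\|u\|^2\le\|T_v^*u\|^2+\frac12\|u\|^2$. Thus the adjoint of $pT_v$ is bounded below on $p\cH$, and $pT_v$ is surjective.
\end{proof}

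\begin{theorem}\label{thm:main}
Let $p$ be a tame, $\Gamma$-invariant orthogonal projection, and put $P=p\cH\cap L^2_\Gamma$.
\begin{enumerate}
\item[{\normalfont(i)}] $P$ is a finitely generated projective Hilbert $A$-module.
\item[{\normalfont(ii)}] If $P$ is generated by $n$ elements, in particular if $P\oplus Q\cong A^n$ for some module $Q$, then there are $w_1,\dots,w_n\in\cS\cap P$ whose translates form a tight frame of $p\cH$. If $P$ is free of rank $n$, the frame can be chosen to be an orthonormal basis.
\item[{\normalfont(iii)}] If the translates of $w_1,\dots,w_n\in P$ form a tight frame of $p\cH$, then $P\oplus Q\cong A^n$ as Hilbert modules, for a finitely generated projective Hilbert module $Q$. If the translates are also independent, in the sense that $T_w$ is injective, then $P\cong A^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $p\cH$ is closed and invariant, $P$ is a closed submodule of $L^2_\Gamma$.

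We begin with (iii). Since $T_wT_w^*=p$, the Gram matrix $q=T_w^*T_w=\bigl((w_i|w_j)\bigr)$ is a projection in $\mathrm M_n(A)$. By \eqref{eq:maps}, $T_w$ and $T_w^*$ restrict to mutually inverse module maps between $qA^n$ and $P$. They preserve inner products, because $(T_wa|T_wb)=a^*qb$. So we may take $Q=(1-q)A^n$. If $T_w$ is injective, then $q=1$.

For (i), Lemma~\ref{lem:finite} and Prop.~\ref{prop:lowdin} provide $f_1,\dots,f_N\in\cS\cap p\cH$ with $T_fT_f^*=p$. These lie in $P$ by Lemma~\ref{lem:schwartz}, so (iii) applies.

For (ii), let $v_1,\dots,v_n$ generate $P$. Expressing the $f_k$ in these generators gives $T_f=T_va$ for an $n\times N$ matrix $a$ over $A$. Hence $pT_v=T_v$ maps onto $p\cH$. Suppose that the $v_j$ are a module basis. The matrix $b=aT_f^*T_v\in\mathrm M_n(A)$ satisfies
\[
T_vb=T_fT_f^*T_v=T_v,
\]
that is, $\sum_iv_ib_{ij}=v_j$. So $b=1$, and $T_v$ has the left inverse $aT_f^*$ on $\ell^2(\Gamma)^n$. In both cases the claim follows from Prop.~\ref{prop:lowdin} and Lemma~\ref{lem:schwartz}.
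\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:intro}]
By Lemma~\ref{lem:spectral}, Thm.~\ref{thm:main} applies to the spectral projection. Its part (i) shows that $P_S$ is finitely generated and projective, and its part (ii) turns freeness into a Schwartz Wannier basis. Conversely, the elements of such a basis lie in $P_S$ by Lemma~\ref{lem:schwartz}, so $P_S\cong A^n$ by part (iii).
\end{proof}

In Thm.~6.1 of \cite{LT}, $D$ is any invariant self-adjoint operator such that $\psi(D)$ is admissible for all $\psi\in\cS(\RR)$. The spectral projection for $S$ equals $\psi(D)$ for some $\psi\in C_c^\infty(\RR)$, so it is tame by Lemma~\ref{lem:admissible}. That theorem is thus also contained in Thm.~\ref{thm:main}.

\begin{remark}
In \cite{LT}, the last hypothesis of (iii) is phrased as linear independence, and is used to conclude that the frame is an orthonormal basis. It has to be understood with square-summable coefficients, as above, because independence under finite sums is too weak. Indeed, let $\Gamma=\ZZ^2$ and suppose that the Bloch bundle is a non-trivial line bundle over $\TT^2$. It has two continuous sections with $|s_1|^2+|s_2|^2=1$, and both are non-zero on some open set. For each real $\lambda$, the pair $e^{i\lambda\cos k_1}s_1,\ s_2$ defines a tight frame. At most one of these pairs satisfies a non-trivial relation with trigonometric polynomial coefficients, since $e^{i\mu\cos k_1}$ is not a quotient of trigonometric polynomials for $\mu\ne0$.
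\end{remark}

\subsection{Comparison with literature}\label{sec:literature}

The closest work besides \cite{LT} is that of Bourne and Mesland \cite{BM}, who prove a groupoid version and apply it to Schr\"odinger operators on Delone sets in $\RR^d$. They also correct an approximate frame by an inverse square root. They obtain regularity from pre-Morita equivalence bimodules over smooth subalgebras, constructed with differential seminorms. In our proof, the single identity \eqref{eq:key} takes the place of such structures.

Orthonormalisation by an inverse square root goes back to L\"owdin \cite{Lowdin}, and applying it to projected trial orbitals is standard practice for Wannier functions \cite{MV}. Localisation of frames under inversion of the frame operator is the subject of \cite{Grochenig}. Conjugation by $e^{it\rho}$ is the method of Combes and Thomas \cite{CT}; for Wannier functions without periodicity, see \cite{NN}. Derivatives in $t$ are commutators with $\rho$, so they are akin to the commutators with the word length which \cite{LT} uses, following Ji \cite{Ji}. Smoothed distance functions appear in \cite{Shubin}.

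The description of the module by the operators $T_w$ can be found in \cite{Meyer}, and the argument for Thm.~\ref{thm:main}(iii) is the usual link between module frames and projections \cite{FL}. Lemma~\ref{lem:finite} is in the spirit of Pesenson's sampling theorems for band-limited functions \cite{Pesenson}.

\section{Application to exponentially localised Wannier bases}\label{sec:exp}

For differential operators, the curves in the proof are analytic, and this improves the decay. Passing from weaker to exponential decay is known for $\Gamma=\ZZ^d$ \cite{Kuchment}, and for non-periodic projections on the lattice $\ZZ^d$ \cite{Bols}.

\begin{theorem}\label{thm:exp}
Let $p$ be the spectral projection of Thm.~\ref{thm:intro}, and let $w_j$ be the sections constructed in Prop.~\ref{prop:lowdin}. Then for every $m\ge0$ there are $C,\varepsilon>0$ with
\[
|\nabla^mw_j(x)|\le Ce^{-\varepsilon d(x_0,x)} .
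\]
In particular, if $L^2_S$ has a Schwartz Wannier basis, it has an exponentially decaying one.
\end{theorem}

\begin{proof}
Since $D_t$ is a polynomial in $t$, formula \eqref{eq:riesz} and $p_t=(p_t)^l$ show that $p_t$ extends holomorphically to a disc around $t=0$, with values in any given $\cL(\cH,H^k)$. The curve $K_t$ is entire in $\cL(\cH)$ by Schur's test, because $\rho(x)-\rho(y)$ is bounded on the support of its kernel. The curve $e^{it\rho}v_j$ is entire in $\cH$. Hence \eqref{eq:key} extends holomorphically to a disc, with values in $C^m_b$. Its Taylor series is $\sum_l(it\rho)^lw_j/l!$. Summing it at $t=-i\varepsilon$ for small $\varepsilon>0$ gives $e^{\varepsilon\rho}w_j\in C^m_b$, and the Leibniz rule yields the estimate.
\end{proof}

\begin{remark}
Polynomial growth was used only in Lemmas~\ref{lem:schwartz} and~\ref{lem:admissible}. For elliptic $D$, the second is applied only to $K$, whose kernel vanishes for large $d(x,y)$, and then no growth condition is needed. The proof of the first works for exponentially decaying $w$ as soon as $\sum_\gamma e^{-\varepsilon|\gamma|}<\infty$ for all $\varepsilon>0$. Thm.~\ref{thm:intro} therefore holds for all groups of subexponential growth, with the decay of Thm.~\ref{thm:exp} in place of the Schwartz condition.
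\end{remark}

\end{document}
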